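\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\allowdisplaybreaks
\title{The Hardy--Littlewood Majorant Problem for Trinomials\\
and for Sets with One Affine Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mockenhaupt conjectured that $1+e(x)-e((k+2)x)$ has larger $L^p$ norm than $1+e(x)+e((k+2)x)$ for $2k<p<2k+2$. Pan, You, Wang, Zhou, Zhang and Chen recently completed the proof. We solve the three-term majorant problem for all frequencies and all exponents. Let $1\le a\le b$ be coprime, and consider trinomials with frequencies $0,a,a+b$ and arbitrary nonzero coefficients. For $p>2b-2$, the $L^p$ norm is a monotone function of the relative phase of the coefficients, in the direction prescribed by the sign of $\binom{p/2}{a+b}$, and it is strictly monotone unless this number vanishes. For every non-even $p<2b-2$, the majorant property fails. The same classification holds for every subset of $\Z^d$ with exactly one affine relation.

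The proof treats all resonant Fourier modes together. We lower the orders in their Bessel representation by kernels that preserve monotonicity in the phase, and arrive at a mean value formula with a positive measure. No numerical estimate is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $e(x)=e^{2\pi ix}$, and give $\T^d=\R^d/\Z^d$ its Haar probability measure. We write $\|h\|_p=(\int_{\T^d}|h|^p)^{1/p}$ for $0<p<\infty$. A finite set $\Lambda\subset\Z^d$ has the \emph{strict majorant property} on $L^p$ if
\begin{equation}\label{eq:smp}
 \Big\|\sum_{\lambda\in\Lambda}z_\lambda e(\lambda\cdot x)\Big\|_p
 \le\Big\|\sum_{\lambda\in\Lambda}A_\lambda e(\lambda\cdot x)\Big\|_p
 \qquad\text{whenever }|z_\lambda|\le A_\lambda\text{ for all }\lambda .
\end{equation}
Every set has it when $p$ is an even integer. Hardy and Littlewood~\cite{HL} found a counterexample at $p=3$, Boas~\cite{Boas} treated all non-even exponents, and Mockenhaupt and Schlag~\cite{MS} gave four-term counterexamples with coefficients $\pm1$.

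For three terms, Mockenhaupt conjectured that
\begin{equation}\label{eq:conj}
 \|1+e(x)-e((k+2)x)\|_p>\|1+e(x)+e((k+2)x)\|_p\qquad(2k<p<2k+2)
\end{equation}
for each integer $k\ge0$. Krenedits~\cite{K1,K2,K3} established this for $k\le5$, with numerical integration when $k\ge1$. Pan, You, Wang, Zhou, Zhang and Chen~\cite{Pan} proved it for $k\ge4$. They expand the difference of the $p$-th powers in resonant Fourier modes and show that the first mode outweighs the others.

Inequality~\eqref{eq:conj} concerns special frequencies, equal moduli, two phases and one interval of exponents. The general question, posed by Gressman, Guo, Pierce, Roos and Yung~\cite{GGPRY}, is to decide for which $\Lambda$ and $p$ the property~\eqref{eq:smp} holds. They showed that an affinely independent set has it for all $p$, and, by a Taylor expansion at small coefficients, that any other set fails it on an interval of length two. At $p=\infty$, Neuwirth~\cite{Neu} proved that the norm of any trinomial is monotone in the relative phase of its coefficients. For finite $p$, such monotonicity is known for three frequencies in arithmetic progression with equal moduli, by an argument of Bonami and R\'ev\'esz~\cite{BR}; see~\cite[Section~2]{K1}.

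We answer the question for all three-element sets of integers, and for their analogues in higher dimensions. Say that $\Lambda=\{\lambda_1,\dots,\lambda_L\}\subset\Z^d$ has \emph{one affine relation} if
\[
 \Big\{\ell\in\Z^L:\ \sum_j\ell_j=0,\ \sum_j\ell_j\lambda_j=0\Big\}=\Z\nu
 \qquad\text{for some }\nu\ne0 .
\]
Any $d+2$ points that affinely span $\R^d$ form such a set. The entries of $\nu$ have greatest common divisor $1$, and at least three of them are nonzero. Put
\[
 n_j:=|\nu_j|,\qquad N:=\tfrac12\sum_jn_j,\qquad a:=\min_jn_j,\qquad b:=N-a\ge1 .
\]
Three integers are always an affine image of $\{0,a,a+b\}$ with $1\le a\le b$ coprime. Then $\nu=(b,-a-b,a)$ and $N=a+b$, in agreement with this notation.

For moduli $r_j>0$ and real phases $\theta_j$, let
\[
 T(x):=\sum_jr_je^{i\theta_j}e(\lambda_j\cdot x),\qquad \tau:=\nu\cdot\theta,\qquad
 M_\phi(\tau):=\int_{\T^d}\phi(|T(x)|^2)\,dx .
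\]
By Lemma~\ref{lem:modes}, this integral depends on the phases only through $\tau$, and it is even and $2\pi$-periodic in $\tau$. We write $M_s$ when $\phi(y)=y^s$, so that $M_s(\tau)=\|T\|_p^p$ with $s=p/2$.

\begin{theorem}\label{thm:main}
Let $\Lambda\subset\Z^d$ have one affine relation, and let $s>0$.
\begin{enumerate}
\item[\textup{(i)}] If $s\in\{1,\dots,N-1\}$, then $M_s$ is constant.
\item[\textup{(ii)}] Let $s>b-1$. For all positive moduli, $M_s$ is strictly decreasing on $[0,\pi]$ if $\binom sN>0$, and strictly increasing on $[0,\pi]$ if $\binom sN<0$.
\item[\textup{(iii)}] If $s<b-1$ is not an integer, then $M_s(0)-M_s(\pi)$ takes both signs as the moduli vary.
\end{enumerate}
\end{theorem}

Part~(i) is classical and is listed so that every $s>0$ is covered. Part~(iii) shows that the range in~(ii) is optimal. In the range of~(iii) we do not determine the sign for prescribed moduli.

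\begin{corollary}\label{cor:class}
A set with one affine relation has the strict majorant property on $L^p$ if and only if $p$ is an even integer, or
\[
 p>2b-2\qquad\text{and}\qquad\binom{p/2}{N}>0 .
\]
The answer is the same for real and for complex coefficients.
\end{corollary}

\begin{proof}
The $p$-th power of the left side of~\eqref{eq:smp} is continuous, and subharmonic in each $z_\lambda$. Its maximum is therefore attained with $|z_\lambda|=A_\lambda$ for all $\lambda$. So~\eqref{eq:smp} holds exactly when $M_s(\tau)\le M_s(0)$ for all $\tau$ and all positive moduli, and Theorem~\ref{thm:main} decides this. Each failure occurs at $\tau=\pi$, which is realized by one sign change because some $\nu_j$ is odd.
\end{proof}

For example, $\{0,2,5\}$ has the property exactly for $p\in\{2\}\cup[4,6]\cup[8,\infty)$. For Mockenhaupt's frequencies we obtain the following quantitative form of~\eqref{eq:conj}, with arbitrary moduli.

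\begin{corollary}\label{cor:mock}
Let $k\ge0$ be an integer, let $r_1,r_2,r_3>0$, and let $T_\pm(x)=r_1+r_2e(x)\pm r_3e((k+2)x)$. For $2k<p<2k+2$,
\[
 \|T_-\|_p^p-\|T_+\|_p^p\ge
 4\left|\binom{p/2}{k+2}\right|\binom{p/2}{k+1}
 \frac{r_1^{k+1}r_2^{k+2}r_3}{(r_1+r_2+r_3)^{2k+4-p}}>0 .
\]
For every $p>2k+2$, one has $\|T_-\|_p<\|T_+\|_p$.
\end{corollary}

Behind these results is a mean value formula. Set
\[
 \cD\phi:=y^{-a}\frac{d^b}{dy^b}\big(y^N\phi^{(N)}\big),\qquad
 R:=\Big(\sum_jr_j\Big)^2,\qquad \kappa:=a!\prod_j\frac{r_j^{n_j}}{n_j!}.
\]
The operator $\cD$ has polynomial coefficients, and
\begin{equation}\label{eq:Dpower}
 \cD y^s=N!\,b!\binom sN\binom sb\,y^{s-N}.
\end{equation}

\begin{theorem}\label{thm:mean}
Let $\Lambda$ have one affine relation. Fix positive moduli and $0\le\tau_1<\tau_2\le\pi$. There is a probability measure $\mu$ on $[0,R]$ such that
\begin{equation}\label{eq:mean}
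 M_\phi(\tau_1)-M_\phi(\tau_2)=2\kappa(\cos\tau_1-\cos\tau_2)\int\cD\phi\,d\mu
\end{equation}
for every $\phi\in C^\infty[0,\infty)$, and for $\phi(y)=y^s$ with any $s>b-1$.
\end{theorem}

\textbf{Proof strategy.} We start from the resonant modes and the Bessel identity used in~\cite{Pan}. For $\phi(y)=J_0(t\sqrt y)$, the $q$-th Fourier coefficient of $M_\phi$ is
\[
 (-1)^{qN}\prod_jJ_{qn_j}(r_jt).
\]
We regard this as a sequence in $q$ and work with the cone $\cC$ of Fourier coefficients of symmetric decreasing functions, which is closed under products (Section~\ref{sec:cone}).

In Section~\ref{sec:lower} we show that $J_{q(n+2)}$ is a superposition of dilates of $J_{qn}$ with a kernel in $\cC$. The reason is that the kernel comes from the Mahler measure of a polynomial with at most one zero outside the unit circle. Thus every $n_j$ may be replaced by $a$ or $a+1$. Equal orders can then be paired by Graf's formula, and at most one triple $(n,n,n\pm1)$ is left over. Section~\ref{sec:triple} handles that triple by a linear change of variables in the planar Fourier transform. The factors are multiplied together in Section~\ref{sec:mean}, which gives~\eqref{eq:mean}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:main}(iii).

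For integers $\ell\ge0$ and $x>0$ we freely use the bounds $|J_\ell(x)|\le\min\{1,(x/2)^\ell/\ell!\}$ and $J_\ell(x)=O_\ell(x^{-1/2})$; see~\cite[\S\S10.14, 10.17]{DLMF}. The letter $q$ always denotes a positive integer.

\section{From the phase to resonant Bessel products}\label{sec:modes}

Write $\langle\,\cdot\,\rangle$ for the mean over $\theta\in(\R/2\pi\Z)^L$, and put $S(\theta):=\sum_jr_je^{i\theta_j}$. For an even $2\pi$-periodic function $h$, let
\[
 \widehat h(q):=\frac1\pi\int_0^\pi h(\tau)\cos q\tau\,d\tau .
\]

\begin{lemma}\label{lem:modes}
For continuous $\phi$, the function $M_\phi$ is well defined, continuous, even and $2\pi$-periodic, and
\[
 \widehat{M_\phi}(q)=\big\langle\phi(|S|^2)e^{-iq\nu\cdot\theta}\big\rangle .
\]
\end{lemma}

\begin{proof}
Consider the homomorphism $(x,x_0)\mapsto\big(2\pi(\lambda_j\cdot x+x_0)\big)_j$ on $\T^{d+1}$. Its image is a closed subgroup with annihilator $\Z\nu$, and hence equals $\{\nu\cdot\theta\equiv0\}$. It carries Haar measure to the Haar measure of this subgroup. Since $x_0$ does not affect $|S|$, the number $M_\phi(\tau)$ is the mean of the even function $\phi(|S|^2)$ over the coset $\{\nu\cdot\theta\equiv\tau\}$. All assertions follow.
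\end{proof}

The next lemma extends~\cite[Lemma~3.2]{Pan}. It holds for any number $L$ of terms.

\begin{lemma}\label{lem:bessel}
Let $X:=\Re S$ and $0\ne\ell\in\Z^L$, and put $\Psi(t):=\prod_ji^{|\ell_j|}J_{|\ell_j|}(r_jt)$. Then
\[
 \langle e^{itX}e^{-i\ell\cdot\theta}\rangle=\Psi(t),\qquad
 \langle\log|X|\,e^{-i\ell\cdot\theta}\rangle=-\int_0^\infty\Psi(t)\,\frac{dt}t .
\]
If $\sum_j\ell_j=0$, then $e^{itX}$ may be replaced by $J_0(t|S|)$, and $\log|X|$ by $\log|S|$.
\end{lemma}

\begin{proof}
The first identity is Bessel's integral in each variable. For the second, take Fourier coefficients in
\[
 \tfrac12\log(X^2+\varepsilon^2)=\int_0^\infty(e^{-t}-e^{-\varepsilon t}\cos tX)\,\frac{dt}t
\]
and let $\varepsilon\to0$, using that $\log|X|$ and $\Psi(t)/t$ are integrable. This gives $-\int_0^\infty\Re\Psi(t)\,dt/t$. The second identity is asserted, and used below, only for $\sum_j\ell_j$ even, in which case $\Psi$ is real. For the last assertion, average over a common rotation of all the $\theta_j$. This turns $e^{itX}$ into $J_0(t|S|)$ and $\log|X|$ into $\log|S|-\log2$.
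\end{proof}

For integers $l\ge0$, define the entire functions
\[
 E_l(y):=\frac{J_l(\sqrt y)}{(2\sqrt y)^l}=4^{-l}\sum_{j\ge0}\frac{(-y/4)^j}{j!\,(j+l)!},
 \qquad\text{so that}\qquad E_l'=-E_{l+1}.
\]
Let $\phi_t(y):=E_0(t^2y)$. The two lemmas, and~\eqref{eq:Dpower} applied term by term, give
\begin{equation}\label{eq:phit}
 \widehat{M_{\phi_t}}(q)=(-1)^{qN}\prod_jJ_{qn_j}(r_jt),\qquad
 \cD\phi_t(y)=(-1)^N4^{-b}t^{2N}E_a(t^2y).
\end{equation}

\section{The cone of monotone modes}\label{sec:cone}

\subsection{Closure properties}
The function $\chi_q(\vartheta):=\sin q\vartheta/(q\sin\vartheta)$ is a polynomial of degree $q-1$ in $\cos\vartheta$, and $|\chi_q|\le\chi_1=1$. Let $\cC$ be the cone of sequences $v=(v_q)_{q\ge1}$ of the form
\[
 v_q=\int_{[0,\pi]}\chi_q\,d\sigma,\qquad\sigma\text{ a finite positive measure}.
\]
Thus $|v_q|\le v_1$. By the Weierstrass theorem, $\sigma$ is determined by $v$, and it depends measurably on any parameter on which $v$ does.

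\begin{lemma}\label{lem:cone}
The cone $\cC$ contains the sequences $1$ and $(-1)^{q-1}$. It is closed under termwise limits, integration against positive measures, and termwise products. If $h$ is continuous and nonincreasing on $[0,\pi]$, then $\widehat h\in\cC$.
\end{lemma}

\begin{proof}
The two sequences are $\chi_q(0)$ and $\chi_q(\pi)$. Limits are handled by weak compactness, and integrals by Fubini's theorem. For products, use $\chi_q(\pi)\chi_q(\vartheta)=\chi_q(\pi-\vartheta)$ and, for $0<\vartheta_1,\vartheta_2<\pi$,
\[
 \chi_q(\vartheta_1)\chi_q(\vartheta_2)=\frac1{2\sin\vartheta_1\sin\vartheta_2}
 \int_{|\vartheta_1-\vartheta_2|}^{\min\{\vartheta_1+\vartheta_2,\,2\pi-\vartheta_1-\vartheta_2\}}
 \chi_q(\vartheta)\sin\vartheta\,d\vartheta .
\]
Finally, integration by parts gives
\begin{equation}\label{eq:parts}
 \widehat h(q)=-\frac1\pi\int_0^\pi\chi_q(\vartheta)\sin\vartheta\,dh(\vartheta),
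\end{equation}
which proves the last assertion.
\end{proof}

Closure under products is the classical fact that convolution preserves symmetric decreasing functions.

We call a sequence $F$ a \emph{$\cC$-mixture} of sequences $G^\omega$ if
\[
 F_q=\int v_q(\omega)\,G^\omega_q\,d\omega\qquad(q\ge1),
\]
where $d\omega$ is a finite positive measure and $v$ is a bounded measurable map into $\cC$. When the terms depend on a variable $t$ or on a test function $f$, we require $v$ and $d\omega$ to be independent of it. All the kernels below are explicit and measurable in their parameters. By Lemma~\ref{lem:cone}, the resulting mixtures can be composed and multiplied, and a factor $(-1)^{q-1}$ can be absorbed into $v$.

\subsection{Chebyshev coefficients}
For real $P,Q$ and an integer $\ell\ge0$, set
\[
 c_\ell(f;P,Q):=\frac1\pi\int_0^\pi f\big(P\cos^2\tfrac\vartheta2+Q\sin^2\tfrac\vartheta2\big)\cos\ell\vartheta\,d\vartheta .
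\]
This vanishes on polynomials of degree less than $\ell$, and $c_\ell(f;Q,P)=(-1)^\ell c_\ell(f;P,Q)$. Lemma~\ref{lem:bessel} with two terms is Graf's formula
\begin{equation}\label{eq:graf}
 J_\ell(r_1t)J_\ell(r_2t)=(-1)^\ell c_\ell\big(\phi_t;(r_1+r_2)^2,(r_1-r_2)^2\big).
\end{equation}
For $n\ge1$ and $u\in\R$, define
\[
 B^n_q(u):=\frac1{(n-1)!}\,c_{qn}\big((\,\cdot-u)_+^{n-1};1,0\big),
\]
where $x_+^0$ is the indicator of $x>0$. These numbers vanish for $u\notin(0,1)$.

\begin{lemma}\label{lem:spline}
We have $B^n(u)\in\cC$ for every $u$. If $P\ge Q$ and $f^{(n-1)}$ is Lipschitz on $[Q,P]$, then
\begin{equation}\label{eq:peano}
 c_{qn}(f;P,Q)=(P-Q)^n\int_0^1f^{(n)}\big(uP+(1-u)Q\big)B^n_q(u)\,du .
\end{equation}
\end{lemma}

\begin{proof}
Formula~\eqref{eq:peano} follows from Taylor's theorem at $Q$. Now let $g$ be smooth on $[-1,1]$ with $g^{(n)}\ge0$, and put
\[
 h(\tau):=\frac1n\sum_{j=1}^ng(y_j),\qquad y_j:=\cos\frac{\tau+2\pi j}n .
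\]
Then $\widehat h(q)=c_{qn}(g;1,-1)$. For $0<\tau<\pi$, the $y_j$ are the $n$ distinct roots of $T_n(y)=\cos\tau$, where $T_n$ is the Chebyshev polynomial. Hence
\[
 h'(\tau)=-\frac{\sin\tau}n\sum_j\frac{g'(y_j)}{T_n'(y_j)} .
\]
The sum is $2^{1-n}$ times the divided difference of $g'$ at $y_1,\dots,y_n$, and so it is nonnegative. Therefore $\widehat h\in\cC$. Apply this to mollifications of $g(y)=(\frac{1+y}2-u)_+^{n-1}$ and pass to the limit.
\end{proof}

The function $h$ is an average over a regular polygon. Such averages were studied for powers of a distance in~\cite{Sto,NR}, and for exponentials, in the theory of dihedral Bessel functions, in~\cite{CDL,DD}.

\begin{corollary}\label{cor:pair}
For $n\ge1$, the sequence $t^{-2n}J_{qn}(r_1t)J_{qn}(r_2t)$ is a $\cC$-mixture of the constant sequences $E_n(t^2y)$ with $0\le y\le(r_1+r_2)^2$.
\end{corollary}

\begin{proof}
Combine~\eqref{eq:graf} and~\eqref{eq:peano} with $\phi_t^{(n)}(y)=(-t^2)^nE_n(t^2y)$. The total sign is $(-1)^{(q-1)n}$.
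\end{proof}

\section{Lowering the orders}\label{sec:lower}

We shall use the following form of Hankel inversion twice.

\begin{lemma}\label{lem:hankel}
Let $G(t)=t^\ell g(t^2)$, where $\ell\ge0$ is an integer and $g$ is entire. Suppose that $|G(t)|\le Ce^{\rho_0|\Im t|}$ on $\mathbb C$, and that $G(t)=O(t^{-5/2})$ as $t\to+\infty$. Then
\[
 G(t)=\int_0^{\rho_0}K(\rho)J_\ell(\rho t)\,\rho\,d\rho,\qquad\text{where}\quad
 K(\rho):=\int_0^\infty G(t)J_\ell(\rho t)\,t\,dt .
\]
\end{lemma}

\begin{proof}
The entire function $(\xi_1+i\xi_2)^\ell g(\xi_1^2+\xi_2^2)$ is integrable on $\R^2$, and it is $O((1+|\xi|)^\ell e^{\rho_0|\Im\xi|})$ on $\mathbb C^2$. By the Paley--Wiener--Schwartz theorem, its Fourier transform is a continuous function supported in the disc of radius $\rho_0$. The lemma is Fourier inversion in polar coordinates.
\end{proof}

\subsection{Two steps}

\begin{proposition}\label{prop:two}
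Let $n\ge0$ be an integer, and put
\[
 K^n_q(\rho):=\int_0^\infty J_{q(n+2)}(t)J_{qn}(\rho t)\,\frac{dt}t .
\]
Then $K^n(\rho)\in\cC$ for $0<\rho<1$, and
\begin{equation}\label{eq:two}
 J_{q(n+2)}(t)=t^2\int_0^1K^n_q(\rho)J_{qn}(\rho t)\,\rho\,d\rho .
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:hankel}, with $G(t)=t^{-2}J_{q(n+2)}(t)$ and $\ell=qn$, gives~\eqref{eq:two}. For $q=1$ this is Sonine's integral~\cite[Eq.~10.22.19]{DLMF}, and $K^n_1(\rho)=\frac12\rho^n(1-\rho^2)>0$.

Fix $0<\rho<1$, and set
\[
 F_\tau(x):=\cos\big(nx+\tfrac\tau2\big)+\rho\cos\big((n+2)x+\tfrac\tau2\big),\qquad
 h(\tau):=\frac1{2\pi}\int_0^{2\pi}\log|F_\tau(x)|\,dx .
\]
The function $h$ is even and $2\pi$-periodic. If $x$ and $\tau/2$ are independent and uniform modulo $2\pi$, then so are the arguments $\theta_1,\theta_2$ of the two cosines. Since $\tau=(n+2)\theta_1-n\theta_2$, Lemma~\ref{lem:bessel} gives
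\[
 \widehat h(q)=-(-1)^{q(n+1)}K^n_q(\rho).
\]
It suffices to show that $h$ is continuous and monotone on $[0,\pi]$. Indeed, Lemma~\ref{lem:cone} then places one of $\pm K^n(\rho)$ in $\cC$, and $K^n_1(\rho)>0$ selects the sign.

The function $e^{i(n+2)x}F_\tau(x)$ is a polynomial of degree $n+2$ in $e^{2ix}$, whose extreme coefficients have modulus $\rho/2$. So $F_\tau$ has $n+2$ complex zeros modulo $\pi$. At least $n$ of them are real, because $F_\tau$ alternates in sign at the points where $nx+\tau/2\in\pi\Z$. There is thus at most one pair $\xi\pm i\eta$ of non-real zeros. Let $\eta(\tau)>0$ be its imaginary part, and put $\eta(\tau)=0$ if all zeros are real. The function $\eta$ is continuous, and Jensen's formula gives
\[
 h(\tau)=\log(\rho/2)+2\eta(\tau).
\]

Suppose that $\eta=\eta(\tau)>0$. Put $\alpha_1=n\xi+\tau/2$ and $\alpha_2=(n+2)\xi+\tau/2$. The real and imaginary parts of $F_\tau(\xi+i\eta)=0$ combine to
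\begin{equation}\label{eq:ellipse}
 -\rho e^{i\alpha_2}=U\cos\alpha_1+iV\sin\alpha_1,\qquad
 U:=\frac{\cosh n\eta}{\cosh(n+2)\eta}>V:=\frac{\sinh n\eta}{\sinh(n+2)\eta}\ge0 .
\end{equation}
Taking moduli, we see that $\eta$ determines $\cos^2\alpha_1$. By~\eqref{eq:ellipse}, it then determines $(\alpha_1,\alpha_2)$ modulo $2\pi$, up to a common change of sign and a common shift by $\pi$. Hence it determines $\tau=(n+2)\alpha_1-n\alpha_2$ up to sign modulo $2\pi$.

The nonnegative continuous function $\eta$ therefore takes each positive value at most once on $[0,\pi]$. By the intermediate value theorem, it is monotone.
\end{proof}

This argument is similar in spirit to the proof that the law of the free unitary Brownian motion is unimodal~\cite{Zhong}.

\subsection{Any number of steps}
For Chebyshev coefficients, an odd number of steps is also possible, at the cost of one of the operators
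\[
 \cS_+:=\tfrac12+(P-Q)\partial_P,\qquad \cS_-:=\tfrac12-(P-Q)\partial_Q .
\]
For $P>Q$ they can be written as
\begin{equation}\label{eq:S}
 \cS_+Y=\sqrt{P-Q}\;\partial_P\big(\sqrt{P-Q}\,Y\big),\qquad
 \cS_-Y=-\sqrt{P-Q}\;\partial_Q\big(\sqrt{P-Q}\,Y\big).
\end{equation}

\begin{lemma}\label{lem:cheblower}
Let $m\ge1$, $l\ge0$ and $Q_0<P_0$, and let $f$ range over smooth functions. If $l$ is even, then $c_{q(m+l)}(f;P_0,Q_0)$ is a $\cC$-mixture of the sequences
\[
 c_{qm}(f^{(l)};P,Q),\qquad Q_0\le Q<P\le P_0 .
\]
If $l$ is odd, then it is a $\cC$-mixture of the sequences $\cS_+c_{qm}(f^{(l)};P,Q)$ over the same range, and also a $\cC$-mixture of the sequences $\cS_-c_{qm}(f^{(l)};P,Q)$.
\end{lemma}

\begin{proof}
For $g(y)=e^{ity}$ we have $c_\ell(g;\rho,-\rho)=i^\ell J_\ell(\rho t)$, so~\eqref{eq:two} reads
\begin{equation}\label{eq:chebtwo}
 c_{q(n+2)}(g;1,-1)=\int_0^1(-1)^{q-1}K^n_q(\rho)\,c_{qn}(g'';\rho,-\rho)\,\rho\,d\rho .
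\end{equation}
Expansion in powers of $t$ gives~\eqref{eq:chebtwo} for polynomials, and approximation gives it for smooth $g$. After an affine change of variable, it lowers $l$ by two. It remains to treat $l=1$.

Take $g(x):=f(y)$ with $y=Q_0+(P_0-Q_0)x^2$. Then
\[
 c_\ell(f;P_0,Q_0)=c_{2\ell}(g;1,-1),\qquad
 g''(x)=4(P_0-Q_0)\big((y-Q_0)f''(y)+\tfrac12f'(y)\big).
\]
Differentiation under the integral sign shows that $c_\ell((y-Q)f''+\frac12f';P,Q)=\cS_+c_\ell(f';P,Q)$. Hence~\eqref{eq:chebtwo} with $n=2m$ becomes
\[
 c_{q(m+1)}(f;P_0,Q_0)=4(P_0-Q_0)\int_0^1(-1)^{q-1}K^{2m}_q(\rho)\,
 (\cS_+c_{qm})\big(f';Q_0+\rho^2(P_0-Q_0),Q_0\big)\,\rho\,d\rho .
\]
This is the assertion for $\cS_+$. The derivation did not use $Q_0<P_0$, so we may exchange the endpoints. Doing so replaces $\cS_+$ by $\cS_-$ and introduces the sign $-(-1)^{q(m+1)}(-1)^{qm}=(-1)^{q-1}$.
\end{proof}

\section{The critical triple}\label{sec:triple}

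In this section $m\ge1$ is an integer, and we consider two cases:
\[
 (+)\quad n=2m+1,\quad\beta=m+1;\qquad\qquad(-)\quad n=2m-1,\quad\beta=m .
\]
In both, $\beta=n+m-\min\{n,2m\}$. For positive $r_1,r_2,r_3$, define
\[
 I_q:=\int_0^\infty J_{qn}(r_1t)J_{qn}(r_2t)J_{2qm}(r_3t)\,t^{1-2\beta}\,dt .
\]
The integral converges absolutely. It is continuous in the radii and homogeneous of degree $2\beta-2\ge0$. Scaling the largest radius to $1$ shows that it is bounded for bounded radii.

\begin{proposition}\label{prop:triple}
In both cases, $I\in\cC$.
\end{proposition}

\begin{proof}
By continuity, symmetry and scaling, we may assume that $r_1>r_2$ and $r_3=1$.

\smallskip
\emph{Step 1: the case $m=n=1$.} Let
\[
 h(\tau):=\frac1{2\pi}\int_0^{2\pi}\log|r_1e^{ix}+r_2e^{-ix}+e^{i\tau/2}|\,dx .
\]
Lemma~\ref{lem:bessel}, with $\ell=q(-1,-1,2)$, gives $\widehat h=-I$. The equation $r_1\zeta+r_2/\zeta=-e^{i\tau/2}$ has at most one root with $|\zeta|>1$. By Jensen's formula, $h=\log(r_1\varrho)$, where $\varrho$ is the modulus of this root, or $1$ if there is none. For $\varrho_0\ge1$, we have $\varrho>\varrho_0$ exactly when $e^{i\tau/2}$ lies outside the ellipse with horizontal and vertical semi-axes $r_1\varrho_0+r_2/\varrho_0$ and $r_1\varrho_0-r_2/\varrho_0$. This condition persists as $\tau$ increases to $\pi$. So $h$ is nondecreasing on $[0,\pi]$, and $I\in\cC$. In all remaining cases, $\beta\ge2$.

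\smallskip
\emph{Step 2: matching the orders.} Put $l:=n-m$. For $P>Q>0$, define
\[
 Y_q(P,Q):=(-1)^{qm}\int_0^\infty c_{qm}\big(E_l(t^2\,\cdot);P,Q\big)J_{2qm}(t)\,t^{2l+1-2\beta}\,dt .
\]
The exponent $2l+1-2\beta$ equals $\pm1$ in case $(\pm)$. Uniformly for $P,Q$ in compact subsets of $(0,\infty)$, the integrand is $O((1+t)^{-m-1})$, and its first derivatives in $P,Q$ are $O((1+t)^{-m})$. So we may differentiate under the integral sign when $m\ge2$. This includes every case in which $l$ is odd, since $m$ is then even.

Insert~\eqref{eq:graf} into $I_q$, and apply Lemma~\ref{lem:cheblower} to $f=\phi_t$, for which $f^{(l)}=(-t^2)^lE_l(t^2\,\cdot)$. Here $Q_0=(r_1-r_2)^2>0$, and $(-1)^{qn+l}=(-1)^{qm}(-1)^{(q-1)l}$. By Fubini's theorem, $I$ is a $\cC$-mixture of the $Y(P,Q)$ if $l$ is even. If $l$ is odd, it is a $\cC$-mixture of the $\cS_\pm Y(P,Q)$, with either choice of sign. It is therefore enough to prove that, in case $(\pm)$,
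\begin{equation}\label{eq:claim}
 Y\in\cC,\qquad\text{and}\qquad\cS_\pm Y\in\cC\quad\text{if }m\ge2 .
\end{equation}

\smallskip
\emph{Step 3: the planar Fourier transform.} Let
\[
 Z_q(P,Q):=(-1)^{qm}\int_0^\infty c_{qm}\big(E_\beta(t^2\,\cdot);P,Q\big)J_{2qm}(t)\,t\,dt .
\]
By Sonine's integral, $E_\beta(|\xi|^2)$ is a positive multiple of the Fourier transform of $(1-|x|^2)_+^{\beta-1}$ on $\R^2$. It is integrable because $\beta\ge2$. Hence $E_\beta(P\xi_1^2+Q\xi_2^2)$ is the same multiple of the Fourier transform of
\[
 (PQ)^{-1/2}\big(1-x_1^2/P-x_2^2/Q\big)_+^{\beta-1}.
\]
On the circle $|\xi|=t$, the angular Fourier coefficient of order $2qm$ of $E_\beta(P\xi_1^2+Q\xi_2^2)$ is $c_{qm}(E_\beta(t^2\,\cdot);P,Q)$. Taking the same coefficient in the inversion formula on $|x|=1$, we find
\begin{equation}\label{eq:Z}
 \sqrt{P-Q}\,Z_q(P,Q)=\gamma\,D^{1/2}\,c_{qm}\Big(y_+^{\beta-1};1-\frac1P,1-\frac1Q\Big),
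 \qquad D:=\frac1Q-\frac1P ,
\end{equation}
where $\gamma>0$ depends only on $\beta$.

\smallskip
\emph{Step 4: case $(+)$.} Here $Y=Z$ and $\beta-1=m$. By~\eqref{eq:Z} and~\eqref{eq:peano},
\[
 \sqrt{P-Q}\,Y(P,Q)=\gamma\,m!\int_0^1D^{m+1/2}\,
 \mathbf 1\Big\{\frac uP+\frac{1-u}Q<1\Big\}B^m(u)\,du .
\]
The weight of $B^m(u)$ is nonnegative and nondecreasing in $P$. By Lemma~\ref{lem:spline}, the left side and its difference quotients in $P$ belong to $\cC$. In view of~\eqref{eq:S}, this proves~\eqref{eq:claim}.

\smallskip
\emph{Step 5: case $(-)$ with $m\ge2$.} Now $l=m-1$ and $\beta=m$, so $(\partial_P+\partial_Q)Y=-Z$. By dominated convergence, $Y_q(P+w,Q+w)\to0$ as $w\to\infty$. Thus $Y(P,Q)=\int_0^\infty Z(P+w,Q+w)\,dw$. This is an integral over confocal ellipses, as in the classical theory of the potential of an ellipsoid.

Define $D=D(w)$ and $u=u(w)$ by
\begin{equation}\label{eq:confocal}
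 D=\frac1{Q+w}-\frac1{P+w},\qquad\frac u{P+w}+\frac{1-u}{Q+w}=1 .
\end{equation}
By~\eqref{eq:Z} and the definition of $B^m$,
\[
 \sqrt{P-Q}\,Y(P,Q)=\gamma\,(m-1)!\int_0^\infty D^{m-1/2}B^m(u)\,dw .
\]
Only $0<u<1$ contributes. For such $u$, the second equation in~\eqref{eq:confocal} has a solution $w>0$ exactly when $u/P+(1-u)/Q>1$, and the solution is unique. Moreover,
\begin{equation}\label{eq:recip}
 \frac1{P+w}=1-(1-u)D,\qquad\frac1{Q+w}=1+uD .
\end{equation}
Differentiating the second equation in~\eqref{eq:confocal} and using~\eqref{eq:recip}, we get $|dw/du|=D/(1+u(1-u)D^2)$. Consequently,
\[
 \sqrt{P-Q}\,Y(P,Q)=\gamma\,(m-1)!\int_0^1\frac{D^{m-3/2}}{D^{-2}+u(1-u)}\,
 \mathbf 1\Big\{\frac uP+\frac{1-u}Q>1\Big\}B^m(u)\,du .
\]
By~\eqref{eq:recip}, $D$ is here the solution in $(0,\frac1{1-u})$ of
\[
 P-Q=\frac1{1-(1-u)D}-\frac1{1+uD},
\]
so it increases with $P-Q$ when $u$ is fixed. Since $m\ge2$, the weight of $B^m(u)$ is nonnegative and nonincreasing in $Q$. As in Step~4, this proves~\eqref{eq:claim}.
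\end{proof}

\begin{corollary}\label{cor:triple}
Let $n=2m\pm1$ and $a=\min\{n,2m\}$. Then
\[
 t^{-2n-2m}J_{qn}(r_1t)J_{qn}(r_2t)J_{2qm}(r_3t)
\]
is a $\cC$-mixture of the constant sequences $E_a(t^2y)$ with $0\le y\le(r_1+r_2+r_3)^2$.
\end{corollary}

\begin{proof}
Write the three factors as $J_{qa}(rt)$, $J_{qn'}(r't)$ and $J_{qn''}(r''t)$, so that $n'+n''=a+2\beta$. The function
\[
 G_q(t):=t^{-2\beta}J_{qn'}(r't)J_{qn''}(r''t)
\]
is $t^{qa+2\beta(q-1)}$ times an even entire function. Lemma~\ref{lem:hankel} applies with $\ell=qa$ and $\rho_0=r'+r''$. Its kernel $K_q(\rho)$ is $I_q$ with $r$ replaced by $\rho$, so $K(\rho)\in\cC$ by Proposition~\ref{prop:triple}. The sequence in the statement equals
\[
 \int_0^{r'+r''}K_q(\rho)\,t^{-2a}J_{qa}(\rho t)J_{qa}(rt)\,\rho\,d\rho ,
\]
and Corollary~\ref{cor:pair} completes the proof.
\end{proof}

\section{The mean value formula}\label{sec:mean}

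We return to a set $\Lambda$ with one affine relation, and fix the moduli.

\begin{proposition}\label{prop:product}
The sequence $t^{-2N}\prod_jJ_{qn_j}(r_jt)$ is a $\cC$-mixture of the constant sequences $E_a(t^2y)$, with $y$ in a bounded subset of $[0,\infty)$.
\end{proposition}

\begin{proof}
Up to positive constants, $E_a(y|\xi|^2)$ and $E_{a+1}(y|\xi|^2)$ are the Fourier transforms of the uniform probability measures on the sphere and on the ball of radius $\sqrt y$ in $\R^{2a+2}$. A convolution of such measures is rotation invariant and compactly supported, so it is an average of uniform measures on spheres. It therefore suffices to split the product into blocks, each of which is a $\cC$-mixture of functions $E_a(t^2y)$ or $E_{a+1}(t^2y)$.

By repeated use of Proposition~\ref{prop:two}, each factor $t^{-n_j}J_{qn_j}(r_jt)$ is a $\cC$-mixture of factors $t^{-n}J_{qn}(rt)$ with $0<r\le r_j$, where $n\in\{a,a+1\}$ has the parity of $n_j$. So we may assume that all orders lie in $\{a,a+1\}$.

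The number of odd orders is even, because $\sum_j\nu_j=0$. It is positive, because $\nu$ is primitive. If $a=0$, each factor $J_0(rt)=E_0(t^2r^2)$ is a block by itself. If $a\ge1$ and the number of even orders is odd, combine one even and two odd orders into a block covered by Corollary~\ref{cor:triple}. In every case, the remaining factors form pairs of equal order, which are covered by Corollary~\ref{cor:pair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Combine Proposition~\ref{prop:product} with~\eqref{eq:phit}, and absorb the sign $(-1)^{(q-1)N}$. We obtain a finite positive measure $\Pi$ of compact support in $[0,\infty)\times[0,\pi]$ such that
\[
 \widehat{M_\phi}(q)=\int\cD\phi(y)\,\chi_q(\vartheta)\,d\Pi(y,\vartheta)\qquad(q\ge1)
\]
for all $\phi=\phi_t$. Expansion in powers of $t$ extends this to polynomials, and approximation extends it to smooth $\phi$. The $\chi_q$ span a dense subspace of $C[0,\pi]$, so comparison with~\eqref{eq:parts} shows that
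\begin{equation}\label{eq:marginal}
 \text{the $\vartheta$-marginal of }\ \cD\phi(y)\,d\Pi\ \text{ is }\ -\tfrac1\pi M_\phi'(\vartheta)\sin\vartheta\,d\vartheta .
\end{equation}
For $\phi(y)=a!\,y^N/N!^2$, we have $\cD\phi=1$, and the coefficient of $t^{2N}$ in~\eqref{eq:phit} gives $M_\phi'(\tau)=-2\kappa\sin\tau$. Hence the positive measure
\[
 \frac\pi{\sin\vartheta}\,\mathbf 1\{\tau_1<\vartheta<\tau_2\}\,d\Pi(y,\vartheta)
\]
has mass $2\kappa(\cos\tau_1-\cos\tau_2)$. Let $\mu$ be its normalized $y$-marginal. Then~\eqref{eq:marginal} gives~\eqref{eq:mean} for all smooth $\phi$. In particular, $M_\phi$ is constant for polynomials of degree less than $N$.

Given $\psi\in C^\infty[0,\infty)$, define $\phi$ by
\begin{equation}\label{eq:solve}
 \phi^{(N)}(y)=\int_0^1\frac{(1-u)^{b-1}u^a}{(b-1)!}\,\psi(uy)\,du,\qquad
 \phi(y)=\int_R^y\frac{(y-w)^{N-1}}{(N-1)!}\,\phi^{(N)}(w)\,dw .
\end{equation}
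Then $y^N\phi^{(N)}$ is a $b$-fold primitive of $y^a\psi$, so $\cD\phi=\psi$. If $\psi$ vanishes on $[0,R]$, then so does $\phi$, and~\eqref{eq:mean} gives $\int\psi\,d\mu=0$. Thus $\mu$ is supported in $[0,R]$.

Finally, let $s>b-1$ be a non-integer, and let $\phi^\varepsilon$ be given by~\eqref{eq:solve} with $\psi(y)=(y+\varepsilon)^{s-N}$. Since $a+s-N=s-b>-1$, the beta integral gives
\[
 (\phi^\varepsilon)^{(N)}(y)\longrightarrow\frac{y^{s-N}}{b!\binom sb}\qquad(\varepsilon\downarrow0),
\]
and the convergence is monotone. As $w^{N-1}w^{s-N}$ is integrable at $0$, the functions $N!\,b!\binom sN\binom sb\phi^\varepsilon$ converge uniformly on $[0,R]$ to $y^s$ minus a polynomial of degree less than $N$. Pass to the limit in~\eqref{eq:mean}, using monotone convergence on the right. By~\eqref{eq:Dpower}, the result is~\eqref{eq:mean} for $y^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i), (ii)}]
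Part~(i) was obtained in the preceding proof. If $s>b-1$, then $\binom sb>0$, so it remains only to check that $\int y^{s-N}d\mu>0$ when $\binom sN\ne0$. This is clear for $s\le N$. For $s>N$ it can fail only if $\mu$ is the point mass at $0$. But~\eqref{eq:mean} at the exponent $N-\frac12>b-1$ shows that $\int y^{-1/2}d\mu<\infty$, so $\mu(\{0\})=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mock}]
Here $\nu=(k+1,-k-2,1)$, so $N=k+2$, $a=1$ and $b=k+1$. The polynomials $T_+$ and $T_-$ have $\tau=0$ and $\tau=\pi$. For $k<s<k+1$, apply~\eqref{eq:mean} and~\eqref{eq:Dpower}, noting that $\binom sN<0$ and that $y^{s-N}\ge R^{s-N}$ on $(0,R]$. For $s>k+1$, we have $\binom sN>0$, and Theorem~\ref{thm:main}(ii) applies.
\end{proof}

\section{The range is sharp}\label{sec:sharp}

We isolate the first mode by making one modulus small, and then show that this mode changes sign as another modulus varies.

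\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Let $0<s<b-1$ be a non-integer, and let $\pi_s$ be the Taylor polynomial of $E_0$ of degree $\lfloor s\rfloor$. The Mellin transform of $J_0$~\cite[Eq.~10.22.43]{DLMF}, continued analytically, gives
\[
 y^s=\frac{2^{2s+1}\Gamma(s+1)}{\Gamma(-s)}\int_0^\infty\big(E_0(t^2y)-\pi_s(t^2y)\big)t^{-2s-1}dt ,
\]
with absolute convergence uniformly for bounded $y\ge0$. By part~(i), the polynomial does not contribute to $M_s(0)-M_s(\pi)$. So~\eqref{eq:phit} yields the following analogue of~\cite[Theorem~3.5]{Pan}, with a constant $C_s\ne0$ independent of the moduli:
\begin{equation}\label{eq:diff}
 \Delta:=C_s\big(M_s(0)-M_s(\pi)\big)=\int_0^\infty\sum_{q\ \mathrm{odd}}\ \prod_jJ_{qn_j}(r_jt)\,t^{-2s-1}dt .
\end{equation}

Number the frequencies so that $n_1=a$, $n:=n_2\ge1$ and $n_3\ge1$. Take $r_1=r$, $r_2=\varepsilon<1$, $r_3=\rho$, and $r_j=1$ for $j\ge4$. Fix a nonzero smooth function $g\ge0$ of compact support in $(1,2)$, and put
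\[
 G_q(t):=\int J_{qn_3}(\rho t)\,g(\rho)\,\rho\,d\rho,\qquad
 \Phi_q(t):=J_{qa}(rt)J_{qn}(\varepsilon t)G_q(t)\prod_{j\ge4}J_{qn_j}(t).
\]
For each even $K\ge0$, Bessel's equation and integration by parts give $G_q(t)=O_K((q/t)^K)$. The bound $|J_\ell(x)|\le\min\{1,(x/2)^\ell/\ell!\}$ gives
\[
 \sum_{q\ge2}q^K|J_{qn}(x)|=
 \begin{cases}O_K(x^{2n}),&0<x\le1,\\ O_K(x^{K+1}),&x\ge1.\end{cases}
\]
Fix $r$, and let $\Sigma(t):=\sum_{q\ge2}|\Phi_q(t)|$. Then
\[
 \Sigma(t)=\begin{cases}
 O(\varepsilon^{2n}t^{2N}),&t\le1,\\
 O(\varepsilon^{2n}),&1\le t\le1/\varepsilon,\\
 O_K(\varepsilon^{K+1}t),&t\ge1/\varepsilon .
 \end{cases}
\]
With $K$ large, this shows that $\Sigma(t)=O(\varepsilon^{2n}\min\{1,t^{2N}\})$ for $t\le\varepsilon^{-n/s}$. For all $t$, the identity $\sum_{\ell\in\Z}J_\ell^2=1$ and the Cauchy--Schwarz inequality give $\Sigma(t)=O(1)$. Therefore
\[
 \int_0^\infty\Sigma(t)\,t^{-2s-1}dt=O(\varepsilon^{2n}).
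\]
Dominated convergence in the term $q=1$ of~\eqref{eq:diff} now gives
\begin{equation}\label{eq:limit}
 \lim_{\varepsilon\to0}\frac{2^nn!}{\varepsilon^n}\int\Delta\,g(\rho)\,\rho\,d\rho
 =H(r):=\int_0^\infty J_a(rt)\,h(t)\,t\,dt ,
\end{equation}
where $h(t):=t^{n-2s-2}G_1(t)\prod_{j\ge4}J_{n_j}(t)$.

The function $h$ decays rapidly at infinity, and $h(t)\sim Ct^{a+2(b-1-s)}$ at the origin with $C>0$. In particular, $H$ is bounded and continuous. Weber's integral~\cite[Eq.~10.22.51]{DLMF} gives, as $\delta\downarrow0$,
\[
 \int_0^\infty H(r)\,r^{a+1}e^{-\delta r^2}dr
 =(2\delta)^{-a-1}\int_0^\infty h(t)\,t^{a+1}e^{-t^2/(4\delta)}dt\sim C'\delta^{\,b-1-s},\qquad C'>0 .
\]
The left side is positive for small $\delta$, so $H$ is positive somewhere. It tends to zero as $\delta\downarrow0$, so by monotone convergence $H$ cannot be nonnegative everywhere. Thus $H$ takes both signs, and by~\eqref{eq:limit} so does $\Delta$.
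\end{proof}

\end{document}
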